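\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pins}{\triangleleft}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\sats}{\models}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KH}{\mathrm{KH}}
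\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{Diamonds and Kurepa families in mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a $(0,\om_1+1)$-iterable premouse with no largest cardinal; superstrong extenders are allowed. We determine the uncountable $M$-cardinals $\gamma\leq\kappa$, regular or singular, for which $M\sats\diamondsuit^+_{\kappa\gamma}$.

In $M$, this principle is equivalent to the Kurepa hypothesis $\KH_{\kappa\gamma}$. It fails exactly when $\gamma=\kappa$ is ineffable, or $\gamma=\kappa$ is singular of uncountable cofinality, or $\kappa=\theta^+$ where $\theta$ is $\theta^+$-ineffable and $\gamma$ exceeds a certain threshold below $\theta$.

In particular, $M$ satisfies $\diamondsuit^+_{\kappa\om_1}$ and $\diamondsuit^*_{\kappa\om_1}$ for every $\kappa$, with no assumption of self-iterability.
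\end{abstract}

The two-cardinal forms of $\diamondsuit$ and of the Kurepa hypothesis go back to Jensen \cite{jensen_diamond}. Let $\gamma\leq\kappa$ be uncountable cardinals, neither assumed regular. Call a function $F$ with domain $\pow_\gamma(\kappa)$ \emph{thin} if $F(x)\sub\pow(x)$ and $\card(F(x))\leq\card(x)$ for all $x$. For sets of ordinals $B,x$, say that $B$ is \emph{cofinal in} $x$ if $x$ is non-empty, has no largest element, and $\sup(x\cap B)=\sup(x)$. The principles are the following.
\begin{enumerate}[label=--]
\item $\diamondsuit^+_{\kappa\gamma}$: There is a thin $F$ such that each $A\sub\kappa$ admits an unbounded $B\sub\kappa$ with $A\cap x,B\cap x\in F(x)$ whenever $B$ is cofinal in $x\in\pow_\gamma(\kappa)$.
\item $\diamondsuit^*_{\kappa\gamma}$: There is a thin $F$ such that each $A\sub\kappa$ satisfies $A\cap x\in F(x)$ for club many $x\in\pow_\gamma(\kappa)$.
\item $\KH_{\kappa\gamma}$: There is $\Ff\sub\pow(\kappa)$ of cardinality $>\kappa$ such that $\Ff\rest x=\{A\cap x\mid A\in\Ff\}$ has cardinality $\leq\card(x)$ for every infinite $x\in\pow_\gamma(\kappa)$.
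\end{enumerate}
Here a club is a cofinal set which is closed under those unions of chains which have cardinality $<\gamma$.

Let $\theta\leq\kappa$ be regular and uncountable. A \emph{list} on $\pow_\theta(\kappa)$ is a sequence $d=\langle d_x\rangle_{x\in\pow_\theta(\kappa)}$ with $d_x\sub x$. An \emph{ineffable branch} of $d$ is a set $A\sub\kappa$ with $d_x=A\cap x$ for stationarily many $x$. Following Jech \cite{jech}, $\theta$ is \emph{$\kappa$-ineffable} if every list has an ineffable branch. For $\theta=\kappa$ this is ordinary ineffability.

Jensen \cite{jensen_diamond} proved that in $L$, for regular $\kappa$, the principle $\diamondsuit^+_{\kappa\gamma}$ holds unless $\gamma=\kappa$ is ineffable. Schindler and Steel \cite{sile} treated tame mice and $\om_1<\gamma<\kappa$. They obtained $\diamondsuit^*_{\kappa\gamma}$ and, for regular $\kappa$, the restriction of $\diamondsuit^+_{\kappa\gamma}$ to uncountable $x$. They left $\diamondsuit^*_{\kappa\om_1}$ open. Schlutzenberg \cite{diamonds} used bicephali to carry Jensen's argument for regular $\kappa$ beyond tame mice. For singular $\kappa$ he proved that a mouse $M$ satisfies $\diamondsuit^*_{\kappa\om_1}$, provided that $\om_1^M=\om_1$ or $M$ is sufficiently self-iterable.

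As for Kurepa families at singular $\kappa$, Erd\H{o}s, Hajnal and Milner \cite{ehm} refuted $\KH_{\kappa\kappa}$ from GCH when $\cof(\kappa)>\om$. When $\cof(\kappa)=\om$, Prikry proved $\KH_{\kappa\kappa}$ in $L$, and Todorcevic derived it from $\square_\kappa$; see \cite{walks,golshani}.

We settle $\diamondsuit^+_{\kappa\gamma}$ for all pairs $(\kappa,\gamma)$ in short extender mice. Premice are as in \cite{premouse_inheriting}, so they have Mitchell--Steel indexing and may have extenders of superstrong type.

\begin{tm}\label{tm:main}
Let $M$ be a $(0,\om_1+1)$-iterable premouse, and let $\gamma\leq\kappa$ be uncountable $M$-cardinals with $\kappa^{+M}<\OR^M$. Then in $M$, the principles $\diamondsuit^+_{\kappa\gamma}$ and $\KH_{\kappa\gamma}$ are equivalent, and they fail if and only if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{case:a} $\gamma=\kappa$ and $\kappa$ is ineffable;
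\item\label{case:b} $\gamma=\kappa$ and $\om<\cof(\kappa)<\kappa$;
\item\label{case:c} $\kappa=\theta^+$, $\theta$ is $\kappa$-ineffable, and $\gamma>\mu_\theta^+$, where $\mu_\theta<\theta$ is the superstrong cardinal defined below.
\end{enumerate}
\end{tm}

To define $\mu_\theta$, work in $M$. For $\mu<\theta$, let $S_\mu$ be the set of $\alpha<\theta^+$ such that $M|\alpha$ is active with a superstrong extender $E_\alpha$ which has critical point $\mu$ and sends $\mu$ to $\theta$. Call $S_\mu$ \emph{locally ineffable} if, whenever $z_\alpha\in\pow(\alpha)\cap\Ult(M|\alpha,E_\alpha)$ for $\alpha\in S_\mu$, there is $A\sub\theta^+$ with $A\cap\alpha=z_\alpha$ for stationarily many $\alpha\in S_\mu$. Then $\mu_\theta$ is the least $\mu$ for which $S_\mu$ is locally ineffable. It exists in case \ref{case:c} by the next theorem.

\begin{tm}\label{tm:ineffable}
Let $M$ be a $(0,\om_1+1)$-iterable premouse and $\theta$ an infinite $M$-cardinal with $\theta^{++M}<\OR^M$. Then in $M$, $\theta$ is $\theta^+$-ineffable if and only if $S_\mu$ is locally ineffable for some $\mu<\theta$.
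\end{tm}

Compared with \cite[Theorems 0.1 and 0.2]{diamonds}, Theorem \ref{tm:main} removes the regularity of $\kappa$ and gives a necessary and sufficient condition. It is analogous to the Schimmerling--Zeman theorem \cite{square} that, in extender models, $\square_\theta$ fails just at the subcompact cardinals.

Case \ref{case:c} is not listed in \cite{diamonds}. It is vacuous for mice without superstrong extenders, and for these we recover the two theorems just cited. But $\theta^+$-ineffability refutes $\diamondsuit^+_{\theta^+\theta}$ outright (Lemma \ref{lem:zfc}), so those theorems need this exception in any mouse which has such a $\theta$. The issue arises when $\sup(x)$ indexes an extender. The relevant segments then belong to an ultrapower in which $\sup(x)$ is regular, so its singularity in $M$ does not bound them. We do not prove that there are mice in which case \ref{case:c} occurs.

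\begin{tm}\label{tm:star}
Let $M,\gamma,\kappa$ be as in Theorem \ref{tm:main}. Then $M\sats\diamondsuit^*_{\kappa\gamma}$ unless either \ref{case:a} holds, or \ref{case:c} holds with $\gamma<\kappa$. In particular, $M\sats\diamondsuit^*_{\kappa\om_1^M}$, and if $\kappa$ is singular in $M$ then $M\sats\diamondsuit^*_{\kappa\gamma}$ for every $\gamma$.
\end{tm}

This removes the extra hypotheses from \cite[Theorem 0.3]{diamonds}, and answers the question left open in \cite{sile}, also for non-tame mice. The principle $\diamondsuit^*_{\kappa\gamma}$ does fail in case \ref{case:a}, and in case \ref{case:c} when $\gamma=\theta$. We do not decide it in case \ref{case:c} when $\gamma<\theta$.

\section{$\diamondsuit^+_{\kappa\gamma}$}\label{sec:plus}

As in Jensen's proof, the set $B$ will code a chain of hulls of a segment of $M$ containing $A$. The difference is that we make no attempt to line up the mice which a small set $x$ determines. We only count them, and soundness suffices for that (Lemma \ref{lem:separate}). The counting resembles the use of good points of scales to obtain Kurepa families; compare \cite[\S4]{wu}. No results of \cite{diamonds} are used.

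For the rest of the paper, fix $M$ and $\kappa$ as in Theorem \ref{tm:main}, and work in $M$. Let $W=M|\kappa^+$, with order of construction $<_W$. For any $P\in M$ with $P\sub W$, the structure $(W,P)$ satisfies $\ZFC^-$ and its definable classes belong to $M$. All our constructions take place in such structures.

As usual, $N||\alpha$ is $N|\alpha$ without its active extender. For a passive premouse $J$ and $\zeta\leq\OR^J$, let $\Hull^J(\zeta)$ be the set of points definable over $J$ from ordinals $<\zeta$, and let $\Th^J(\zeta)$ be the full first order theory of $J$ in those parameters. Write $J_\zeta$ for the transitive collapse of $\Hull^J(\zeta)$, and $\pi_\zeta:J_\zeta\to J$ for the uncollapse map, which is elementary. Thus $J_\zeta=\Hull^{J_\zeta}(\zeta)$ and $\Th^{J_\zeta}(\zeta)=\Th^J(\zeta)$. We write $\Hull_1$ for the $\Sigma_1$ Skolem hull.

We use basic fine structure as in \cite{fsit,imlc}, and the following case of condensation.

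\begin{fact}\label{fact:cond}
Let $K\pins M$ be passive. Let $H\in K$ be a passive $1$-sound premouse with $\rho=\rho_1^H<\OR^H$, and let $\pi:H\to K$ be $\Sigma_1$-elementary with $\pi\rest\rho=\mathrm{id}$. Then either $H\pins K$, or $K|\rho$ is active with an extender $E$ and $H\pins\Ult(K|\rho,E)$.
\end{fact}

This is part of \cite[Theorem 5.2]{premouse_inheriting}, with $k=0$. The other two alternatives given there for $H\in K$ require that $\rho_1^H<\rho$ or that $H$ be active.

We also fix some notation for ultrapowers. Let $Q$ be an active premouse whose extender $E$ has critical point $\mu$ and natural length $\nu$, and let $i:Q\to U=\Ult(Q,E)$. Then
\[ \mu^{+Q}\leq\nu\leq i(\mu),\qquad \OR^Q=\nu^{+U},\qquad U|\OR^Q=Q||\OR^Q, \]
and $E$ is superstrong iff $\nu=i(\mu)$. For limit $s\in(\mu,\mu^{+Q})$ put
\begin{equation}\label{eq:g}
g_s(f,a)=i(f)(a)\qquad\bigl(a\in[\nu]^{<\om},\ f\in Q||s,\ \dom(f)=[\mu]^{|a|}\bigr).
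\end{equation}
Then $g_s\in U$, because $i\rest(Q||s)$ can be computed from $e$ and $i(e)$ for any surjection $e:\mu\to Q||s$ in $Q$. The functions $g_s$ increase with $s$, and their ranges cover $i(\mu^{+Q})$.

\begin{dfn}
We define a set $D$ which is club below $\kappa$.
\begin{enumerate}[label=--]
\item If $\kappa=\theta^+$, then $D$ is the set of limit $\alpha\in(\theta,\kappa)$ such that $\theta$ is the largest cardinal of $M||\alpha$.
\item If $\kappa$ is inaccessible, then $D$ is the set of uncountable cardinals below $\kappa$.
\item If $\kappa$ is singular, then $D$ consists of $\kappa$ together with a fixed club of uncountable cardinals below $\kappa$, of ordertype $\cof(\kappa)$.
\end{enumerate}
Let $\alpha\in D$. If $M|\alpha$ is passive, let $W_\alpha=M|\alpha^+$. If $M|\alpha$ is active with extender $E_\alpha$, let $i_\alpha:M|\alpha\to U_\alpha=\Ult(M|\alpha,E_\alpha)$ be the ultrapower map and $W_\alpha=U_\alpha|\alpha^{+U_\alpha}$. (By iterability, $U_\alpha$ is wellfounded.)

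Let $\Ss_\alpha$ be the collection of passive $J\pins W_\alpha$ such that $\alpha<\OR^J$, $\alpha$ is a $J$-cardinal, and $J=\Hull^J(\alpha)$.
\end{dfn}

The active case occurs only when $\kappa=\theta^+$. In that case $\bigcup_{\mu<\theta}S_\mu$ is the set of $\alpha\in D$ which index a superstrong extender. When $\kappa$ is a limit cardinal we set $S_\mu=\emptyset$.

\begin{lem}\label{lem:cof}
Let $\alpha\in D$, with $M|\alpha$ active and $\mu=\crit(E_\alpha)$. Then $\cof(\alpha)=\mu^+$. If $\alpha\notin S_\mu$ then $\cof(\OR^{W_\alpha})=\mu^+$. If $\alpha\in S_\mu$ then $\mu^{++}<\theta$, $i_\alpha(\mu^+)=\alpha$, and $i_\alpha$ restricts to a cofinal elementary map $M|\mu^{++}\to W_\alpha$.
\end{lem}
\begin{proof}
We have $\mu^{+M|\alpha}\leq\theta$, so $\mu^{+M|\alpha}=\mu^+$. Let $\eta$ be regular in $U_\alpha$, with $\alpha\leq\eta\leq i_\alpha(\mu^+)$. With $g_s$ as in (\ref{eq:g}), the ordinals $\sup(\eta\cap\rg(g_s))$ are below $\eta$, non-decreasing in $s$, and cofinal in $\eta$. So $\cof(\eta)=\mu^+$. This applies to $\eta=\alpha$. If $E_\alpha$ is not superstrong it also applies to $\eta=\alpha^{+U_\alpha}<i_\alpha(\mu)$.

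If $E_\alpha$ is superstrong, then $\theta=i_\alpha(\mu)$ is a limit cardinal, $\alpha=i_\alpha(\mu^+)$, and $W_\alpha=i_\alpha(M|\mu^{++})$. The map $i_\alpha$ is continuous at the regular cardinal $\mu^{++}$.
\end{proof}

Call $J$ a \emph{closed segment} if $J=\Hull_1^W(\kappa\cup\{\kappa,q\})$ for some $q\in W$. Such a $J$ is transitive, belongs to $W$, and $J\preccurlyeq_1W$. So $J=M||\beta$ for some $\beta<\kappa^+$. Since $J$ is a definable image of $\kappa$, it fails to satisfy $\ZFC^-$, so $M|\beta$ is passive. Hence $J\pins W$ and $\rho_1^J=\kappa$. Moreover $J=\Hull^J(\kappa)$, because $\kappa$ and the least $r$ with $J=\Hull^J_1(\kappa\cup\{r\})$ are definable over $J$.

\begin{lem}\label{lem:cond}
Let $J$ be a closed segment.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa$ is regular, $\alpha\in D$ and $\Hull^J(\alpha)\cap\kappa=\alpha$, then $J_\alpha\in\Ss_\alpha$.
\item If $\kappa$ is singular, there is $\xi<\kappa$ such that $J_\alpha\in\Ss_\alpha$ for all $\alpha\in D\setminus\xi$.
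\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\pi_\alpha(\alpha)=\kappa$, so by elementarity $J_\alpha$ is sound with $\rho_1^{J_\alpha}=\alpha$. Also $J_\alpha\in M|\kappa\sub J$. Apply Fact \ref{fact:cond}. If $M|\alpha$ is active then the first alternative is impossible, since $\alpha$ is a cardinal of $J_\alpha$. In either case, as $J_\alpha$ projects to $\alpha$, we get $J_\alpha\pins W_\alpha$.

(ii) This is the usual way of finding sound hulls; compare \cite[\S2]{def_E}. The case $\alpha=\kappa$ is trivial. Let $K=\J(J)\pins W$ be the next level after $J$. Then $K=\Hull_1^K(\kappa\cup\{J\})$, so $\rho_1^K=\kappa$. Let $p=p_1^K$.

For $\alpha\in D\cap\kappa$, the premouse $J_\alpha$ is sound, so $H=\J(J_\alpha)$ is a premouse. We have $H=\Hull_1^H(\alpha\cup\{J_\alpha\})$ and $H\in M|\kappa$. The map $\pi_\alpha$ extends to a $\Sigma_1$-elementary $\sigma_\alpha:H\to K$, given by $\sigma_\alpha(f(J_\alpha,y))=f(J,\pi_\alpha(y))$ for rudimentary $f$ and $y\in J_\alpha$. The ranges of these maps increase with $\alpha$ and have union $K$. So for all large $\alpha$, the range of $\sigma_\alpha$ contains $p$ and its solidity witnesses, and $J\in\Hull_1^K(\alpha\cup p)$.

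Fix such an $\alpha$ and let $\sigma_\alpha(\bar p)=p$. Then $H=\Hull_1^H(\alpha\cup\bar p)$, so $\rho_1^H\leq\alpha$. Equality holds because $M|\alpha\sub H$, $H\in M$, and $\alpha$ is a cardinal. The preimages of the solidity witnesses are generalized solidity witnesses for $\bar p$, so $\bar p$ is solid \cite[\S1.12]{imlc}. Therefore $\bar p=p_1^H$ and $H$ is $1$-sound. Since $M|\alpha$ is passive, Fact \ref{fact:cond} gives $H\pins M$. Thus $J_\alpha\pins M|\alpha^+$, and $J_\alpha\in\Ss_\alpha$.
\end{proof}

The next two lemmas make no use of condensation.

\begin{lem}\label{lem:chain}
Let $N$ be a passive premouse and $\alpha<\delta<\OR^N$ be limit ordinals. Suppose that $\alpha$ is the largest cardinal of $R=N||\delta$ and that $\delta$ is not an $N$-cardinal. Then there is a $\sub$-increasing sequence $\langle h_s\rangle$ of partial functions from $\alpha$ to $\delta$, each belonging to $R$, whose ranges cover $\delta$.
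\end{lem}
\begin{proof}
Since $R$ contains a bijection between $\alpha$ and $R||\alpha$, it suffices to find such functions with domains contained in $R||\alpha$. Let $Q\pins N$ be least with $\OR^Q\geq\delta$ and $\rho_\om^Q<\delta$. Then $\alpha$ is a $Q$-cardinal, and either $\delta=\OR^Q$ or $\delta=\alpha^{+Q}$.

Suppose first that $\rho_{n+1}^Q<\delta\leq\rho_n^Q$ for some $n$. Then $\rho_{n+1}^Q\leq\alpha$. The $n$th reduct of $Q$ is an amenable structure with the universe of $Q||\rho_n^Q$. By soundness, some partial map $h$ from $\alpha^{<\om}$ onto $\delta$ is $\Sigma_1$-definable over the reduct from parameters. For $s<\rho_n^Q$, let $h_s$ consist of those pairs in $h$ which lie, together with a witness to the $\Sigma_1$ definition, in the $s$th level of the auxiliary $S$-hierarchy. By amenability $h_s\in Q$. If $\delta=\OR^Q$ we are done. Otherwise $h_s$ has hereditary cardinality $\leq\alpha$ in $Q$, so $h_s\in R$ by acceptability.

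The other possibility is that $\rho_0^Q<\delta$. Then $Q$ is type 3, its extender $E$ has natural length $\alpha$, and $\delta=\OR^Q=\alpha^{+U}$ where $U=\Ult(Q,E)$. Restrict each function $g_s$ of (\ref{eq:g}) to the arguments at which its value is an ordinal $<\delta$. These restrictions have hereditary cardinality $\leq\alpha$ in $U$, so they lie in $U|\delta=R$. Their ranges cover $\delta$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $\alpha\in D$ and let $\tau$ be regular, with $\cof(\alpha)<\tau\leq\kappa$. Let $\langle J^i\rangle_{i<\tau}$ be a $\pins$-increasing sequence from $\Ss_\alpha$ which is bounded in $W_\alpha$. Then for some $\zeta<\alpha$, the set $\{\Th^{J^i}(\zeta)\mid i<\tau\}$ has cardinality $\tau$.
\end{lem}
\begin{proof}
Let $\beta_i=\OR^{J^i}$, $\delta=\sup_i\beta_i$ and $R=W_\alpha||\delta$. Each $J^i$ has cardinality $\alpha$ in $R$, so $\alpha$ is the largest cardinal of $R$. Also $W_\alpha$ has no cardinals above $\alpha$. So we can take $\langle h_s\rangle$ as in Lemma \ref{lem:chain}. Choose $s_i$ and $\xi_i<\alpha$ with $h_{s_i}(\xi_i)=\beta_i$.

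Passing to a subsequence, we may assume that $h_{s_i}\in J^j$ whenever $i<j$. Then $\beta_j\notin\rg(h_{s_i})$, and hence $s_i<s_j$. Choose $\zeta_i<\alpha$ such that
\[ \xi_{i+1}<\zeta_i\quad\text{and}\quad h_{s_i}\in\Hull^{J^{i+1}}(\zeta_i). \]
As $\cof(\alpha)<\tau$, there is $\zeta<\alpha$ such that $I=\{i\mid\zeta_i\leq\zeta\}$ has cardinality $\tau$.

Let $i<j$ be in $I$, and put $J=J^{i+1}$ and $K=J^{j+1}$. It suffices to show that $\Th^J(\zeta)\neq\Th^K(\zeta)$. Since $i+1\leq j$,
\[ \OR^J=h_{s_j}(\xi_{i+1})\in\Hull^K(\zeta). \]
So $J$, and with it the satisfaction relation of $J$, is definable over $K$ from some $b\in\zeta^{<\om}$. Hence there is a formula $\varphi(v,w)$ such that for all formulas $\chi(v,w)$,
\[ K\sats\varphi(\ulcorner\chi\urcorner,b)\iff J\not\sats\chi(\ulcorner\chi\urcorner,b). \]
Taking $\chi=\varphi$, we see that $J$ and $K$ disagree about $\varphi(\ulcorner\varphi\urcorner,b)$.
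\end{proof}

For $y\in M|\kappa$, let $c(y)$ be the G\"odel pair of the rank of $y$ and the position of $y$ in $<_W$. Then $c$ is injective, $c(y)\geq\mathrm{rank}(y)$, and $c$ maps $M|\lambda$ into $\lambda$ for each uncountable cardinal $\lambda\leq\kappa$.

\begin{dfn}
Let $x\in\pow_\kappa(\kappa)$ have no largest element, with $\alpha=\sup(x)\in D$. We say that $x$ \emph{traces} $J\in\Ss_\alpha$ if for cofinally many $\zeta<\alpha$ there is $p$ with $c(p,\Th^J(\zeta))\in x$. We say that $x$ is \emph{critical} if either $\card(x)=\alpha$, or there is $\mu$ such that $\alpha\in S_\mu$ and $\card(x)=\mu^+$.
\end{dfn}

\begin{lem}\label{lem:count}
Let $x,\alpha$ be as in the definition.
\begin{enumerate}[label=(\roman*)]
\item For each $\beta<\OR^{W_\alpha}$, $x$ traces at most $\card(x)$ many $J$ of height $\leq\beta$.
\item If $x$ is not critical, then $x$ traces at most $\card(x)$ many $J$ altogether.
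\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau=\card(x)^+$, so $\cof(\alpha)<\tau\leq\kappa$. Suppose that $x$ traces at least $\tau$ segments, and let $\langle J^i\rangle_{i<\tau}$ list the first $\tau$ of them.

If this sequence is bounded in $W_\alpha$, take $\zeta$ as in Lemma \ref{lem:separate}. Each $\Th^{J^i}(\zeta)$ is the restriction to parameters $<\zeta$ of a theory coded by an element of $x$. So there are at most $\card(x)$ of these theories, a contradiction. This proves (i).

Thus the sequence is cofinal in $W_\alpha$, so $\alpha$ is a cardinal of $W_\alpha$ and $\cof(\OR^{W_\alpha})=\tau$. If $M|\alpha$ is passive, it follows that $\alpha$ is a cardinal and $\alpha^+=\tau$, so $\card(x)=\alpha$. If $M|\alpha$ is active, then since $\tau>\cof(\alpha)$, Lemma \ref{lem:cof} gives $\alpha\in S_\mu$ and $\tau=\mu^{++}$, where $\mu=\crit(E_\alpha)$. In both cases $x$ is critical.
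\end{proof}

Suppose that $\kappa$ is regular. Extending the earlier terminology, call $Z\sub D$ \emph{locally ineffable} if for every sequence $\langle z_\alpha\rangle_{\alpha\in Z}$ with $z_\alpha\in\pow(\alpha)\cap W_\alpha$, there is $A\sub\kappa$ such that $\{\alpha\in Z\mid A\cap\alpha=z_\alpha\}$ is stationary. The sets which are not locally ineffable include the non-stationary ones, and are closed under subsets. They are also closed under unions of fewer than $\kappa$ sets: make the sets disjoint and combine the witnessing sequences.

\begin{lem}\label{lem:construct}
Let $Z=\emptyset$, or let $\kappa$ be regular and $Z\sub D$ not locally ineffable. Then there is a thin $F$ on $\pow_\kappa(\kappa)$ with the following property. For all $A\sub\kappa$ and $\xi_0<\kappa$ there is an unbounded $B\sub\kappa\setminus\xi_0$ such that whenever $B$ is cofinal in $x\in\pow_\kappa(\kappa)$:
\begin{enumerate}[label=(\roman*)]
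\item $\sup(x)$ belongs to $D$ and is a limit point of $D$, and
\item if $x$ is not critical or $\sup(x)\in Z$, then $A\cap x,B\cap x\in F(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\vec z=\langle z_\alpha\rangle_{\alpha\in Z}$ witness that $Z$ is not locally ineffable, with $\vec z=\emptyset$ if $Z=\emptyset$.

Let $\alpha\in D$, let $J=\Hull^J(\alpha)$ be passive, and let $p=(\varphi,a)$, where $\varphi$ is a formula and $a\in\alpha^{<\om}$. We also allow $\alpha=\kappa$ here. Let $C_\alpha(J,p)$ be the set of $\zeta\in D\cap\alpha$ such that:
\begin{enumerate}[label=--]
\item $a\in\zeta^{<\om}$,
\item $c(p,\Th^J(\xi))<\zeta$ for all $\xi<\zeta$, and
\item if $\kappa$ is regular then $\Hull^J(\zeta)\cap\alpha=\zeta$.
\end{enumerate}
Put
\begin{align*}
A_\alpha(J,p)&=\{\xi<\alpha\mid J\sats\varphi(\xi,a)\},\\
B_\alpha(J,p)&=\{c(p,\Th^J(\zeta))\mid\zeta\in C_\alpha(J,p)\}.
\end{align*}

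We now define $F(x)$. It is empty unless $x$ has no largest element, $\alpha=\sup(x)\in D$, and either $x$ is not critical or $\alpha\in Z$. In that case it consists of the sets $A_\alpha(J,p)\cap x$ and $B_\alpha(J,p)\cap x$, for all $J,p$ as above such that:
\begin{enumerate}[label=--]
\item $J\in\Ss_\alpha$ is traced by $x$,
\item if $\alpha\in Z$ then $z_\alpha\notin J$, and
\item $c(p,t)\in x$ for some $t$.
\end{enumerate}
There are at most $\card(x)$ such $p$. The condition $z_\alpha\notin J$ bounds the height of $J$ below $\OR^{W_\alpha}$. So $F$ is thin by Lemma \ref{lem:count}.

Let $A,\xi_0$ be given, and fix a closed segment $J$ with $A,\vec z\in J$. Choose $p=(\varphi,a)$ such that $A=A_\kappa(J,p)$, $\vec z$ is definable over $J$ from $a$, and $\max(a)\geq\xi_0$. If $\kappa$ is singular, also take $\max(a)$ above the bound in Lemma \ref{lem:cond}(ii). Let $C=C_\kappa(J,p)$ and $B=B_\kappa(J,p)$.

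The set $C$ is club in $\kappa$. For regular $\kappa$ this is clear, and for singular $\kappa$ it is a tail of $D\cap\kappa$, by the properties of $c$. For $\zeta<\zeta'$ in $C$ we have
\begin{equation}\label{eq:interleave}
\zeta\leq c(p,\Th^J(\zeta))<\zeta'.
\end{equation}
So $B\sub\kappa\setminus\xi_0$ is unbounded.

Suppose that $B$ is cofinal in $x\in\pow_\kappa(\kappa)$, and let $\alpha=\sup(x)$. By (\ref{eq:interleave}), the $\zeta\in C$ with $c(p,\Th^J(\zeta))\in x$ are cofinal in $\alpha$. So $\alpha$ is a limit point of $C$, and either $\alpha\in C$ or $\alpha=\kappa$ is singular. This gives (i).

By Lemma \ref{lem:cond}, $J_\alpha\in\Ss_\alpha$. Since $J_\alpha$ and $J$ have the same theory in parameters $<\alpha$, the set $x$ traces $J_\alpha$. Using also that $\pi_\alpha(\alpha)=\kappa$ when $\kappa$ is regular, we get $C_\alpha(J_\alpha,p)=C\cap\alpha$, and so
\[ A_\alpha(J_\alpha,p)=A\cap\alpha,\qquad B_\alpha(J_\alpha,p)=B\cap\alpha. \]

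For (ii) it remains to see that $z_\alpha\notin J_\alpha$ if $\alpha\in Z$. This is Jensen's argument for non-ineffable cardinals. Suppose $z_\alpha\in J_\alpha$, and let $A'=\pi_\alpha(z_\alpha)$. There is a club $C'\sub\kappa$ with $A'\cap\beta\neq z_\beta$ for all $\beta\in C'\cap Z$. Since $J\preccurlyeq_1W$ and $A',\vec z\in\rg(\pi_\alpha)$, we can take $C'\in\rg(\pi_\alpha)$. Then $\alpha\in C'$ and $A'\cap\alpha=z_\alpha$, a contradiction.
\end{proof}

\begin{cor}\label{cor:positive}
Let $\gamma\leq\kappa$ be an uncountable cardinal. Suppose that \ref{case:a} and \ref{case:b} fail, and, if $\kappa$ is a successor cardinal, that no $S_\mu$ with $\mu^+<\gamma$ is locally ineffable. Then $\diamondsuit^+_{\kappa\gamma}$ holds.
\end{cor}
\begin{proof}
We apply Lemma \ref{lem:construct} and restrict $F$ to $\pow_\gamma(\kappa)$. In each case we check that clause (ii) covers every $x\in\pow_\gamma(\kappa)$ in which $B$ is cofinal.

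If $\kappa$ is a limit cardinal and $\gamma<\kappa$, take $Z=\emptyset$ and $\xi_0=\gamma$. Then $\card(x)<\gamma<\sup(x)$, so $x$ is not critical.

If $\gamma=\kappa$ has cofinality $\om$, take $Z=\emptyset$. The only limit point of $D$ is $\kappa$, so $\sup(x)=\kappa$ and $x$ is not critical.

If $\gamma=\kappa$ is inaccessible and not ineffable, take $Z=D$. This set is not locally ineffable, because $\pow(\alpha)\sub W_\alpha$ for all $\alpha\in D$.

If $\kappa=\theta^+$, take $Z=\bigcup\{S_\mu\mid\mu<\theta,\ \mu^+<\gamma\}$, which is not locally ineffable. No element of $D$ is a cardinal, so if $x$ is critical then $\sup(x)\in Z$.
\end{proof}

\section{$\KH_{\kappa\gamma}$ and ineffability}

We first record the purely combinatorial implications. The arguments are classical: for (i) and (ii) compare \cite{jensen_diamond}, and (iii) is due to Erd\H{o}s, Hajnal and Milner \cite{ehm}.

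\begin{lem}\label{lem:zfc}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\diamondsuit^+_{\kappa\gamma}$ implies $\KH_{\kappa\gamma}$.
\item If $\theta\leq\kappa$ is $\kappa$-ineffable, then $\KH_{\kappa\theta}$ and $\diamondsuit^*_{\kappa\theta}$ fail.
\item If $\om<\cof(\kappa)<\kappa$, then $\KH_{\kappa\kappa}$ fails.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $F$ witness $\diamondsuit^+_{\kappa\gamma}$, and let $B_A$ be the least set which works for $A$. For infinite $x\in\pow_\gamma(\kappa)$, each $B_A\cap x$ is either finite or the union of a finite subset of $x$ with an element of $F(x\cap\alpha)$, where $\alpha$ is the largest limit point of $B_A\cap x$. So there are at most $\card(x)$ sets $B_A\cap x$. If there are more than $\kappa$ sets $B_A$, they therefore witness $\KH_{\kappa\gamma}$.

Otherwise there is $B$ such that $\Ff=\{A\mid B_A=B\}$ has cardinality $>\kappa$. Given an infinite $x\in\pow_\gamma(\kappa)$, let $x'$ be its closure under $\xi\mapsto\min(B\setminus(\xi+1))$. Then $\card(x')=\card(x)$ and $\Ff\rest x'\sub F(x')$. So $\Ff$ witnesses $\KH_{\kappa\gamma}$.

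(ii) Suppose that $F(x)\sub\{a^x_\xi\mid\xi\in x\}\sub\pow(x)$ for each infinite $x\in\pow_\theta(\kappa)$. It suffices to show that at most $\kappa$ sets $A'\sub\kappa$ satisfy $A'\cap x\in F(x)$ for club many $x$. For infinite $x$ closed under G\"odel pairing, let $d_x=\{\langle\xi,\eta\rangle\mid\xi\in x,\ \eta\in a^x_\xi\}$, and let $d_x=\emptyset$ for other $x$. Let $A$ be an ineffable branch of $d$, and let $A_\xi=\{\eta\mid\langle\xi,\eta\rangle\in A\}$.

Suppose $A'\neq A_\xi$ for all $\xi<\kappa$, and pick $g(\xi)\in A'\mathbin{\triangle}A_\xi$. Stationarily many $x$ are infinite, closed under pairing and $g$, and satisfy $d_x=A\cap x$. For these $x$ and all $\xi\in x$ we have $a^x_\xi=A_\xi\cap x\neq A'\cap x$. So $A'\cap x\notin F(x)$.

(iii) Let $\langle\kappa_i\rangle_{i<\cof(\kappa)}$ be an increasing continuous sequence of infinite cardinals cofinal in $\kappa$. Suppose that each $\Ff\rest\kappa_i$ is enumerated in ordertype $\leq\kappa_i$. For $A\in\Ff$, let $f_A(i)<\kappa_i$ be the index of $A\cap\kappa_i$. By Fodor's lemma, $f_A$ is bounded below $\kappa$ on some unbounded $I\sub\cof(\kappa)$. Then $f_A\rest I$ belongs to $M|\kappa$ and determines $A$. So $\card(\Ff)\leq\kappa$.
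\end{proof}

From here until the proof of Theorem \ref{tm:main}, assume $\kappa=\theta^+$. Let $q\in W$. Call $(J,\alpha)$ \emph{suitable for $q$} if $J$ is a closed segment, $\alpha\in D$, $q\in\Hull^J(\alpha)$ and $\Hull^J(\alpha)\cap\kappa=\alpha$. In that case let $q^{(\alpha)}=\pi_\alpha^{-1}(q)$, which is in $W_\alpha$ by Lemma \ref{lem:cond}. This does not depend on $J$. For if $f$ is the $<_W$-least surjection from $\kappa$ onto the transitive closure of $\{q\}$, then $q^{(\alpha)}$ is the image of $q$ under the transitive collapse of $f``\alpha$. Note that $q^{(\alpha)}$ is defined for club many $\alpha$.

\begin{lem}\label{lem:reflect}
Let $Z\sub D$ be locally ineffable and $q\in W$.
\begin{enumerate}[label=(\roman*)]
\item If $y_\alpha\in W_\alpha$ for each $\alpha\in Z$, then there is $(J,\alpha)$ suitable for $q$ with $\alpha\in Z$ and $y_\alpha\in J_\alpha$.
\item If $\psi$ is $\Pi_2$ and $W\sats\psi(q)$, then the set of $\alpha\in Z$ such that $q^{(\alpha)}$ is defined and $W_\alpha\sats\psi(q^{(\alpha)})$ is locally ineffable.
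\end{enumerate}
\end{lem}
\begin{proof}
(i) No proper segment of $W_\alpha$ contains all of $\pow(\alpha)\cap W_\alpha$. So we can choose $z_\alpha\in\pow(\alpha)\cap W_\alpha$ such that every segment of $W_\alpha$ containing $z_\alpha$ contains $y_\alpha$. Let $A$ be such that $A\cap\alpha=z_\alpha$ for stationarily many $\alpha\in Z$, and let $J$ be a closed segment containing $q,A$. For one of these $\alpha$, the pair $(J,\alpha)$ is suitable for $(q,A)$. Then $z_\alpha=\pi_\alpha^{-1}(A)\in J_\alpha\pins W_\alpha$, so $y_\alpha\in J_\alpha$.

(ii) Write $\psi(q)$ as $\forall u\exists v\,\psi_0(u,v,q)$, where $\psi_0$ is $\Sigma_0$. If (ii) fails, then the set $Z'$ of $\alpha\in Z$ such that $q^{(\alpha)}$ is defined and $W_\alpha\sats\neg\psi(q^{(\alpha)})$ is locally ineffable. For $\alpha\in Z'$ choose $y_\alpha$ with $W_\alpha\sats\neg\exists v\,\psi_0(y_\alpha,v,q^{(\alpha)})$. Apply (i) to $Z'$, obtaining $(J,\alpha)$. Since $J\preccurlyeq_1W$, we have $J\sats\psi(q)$. So $J_\alpha\sats\exists v\,\psi_0(y_\alpha,v,q^{(\alpha)})$. As $J_\alpha\pins W_\alpha$, this is a contradiction.
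\end{proof}

\begin{lem}\label{lem:noKH}
If $S_\mu$ is locally ineffable, then $\KH_{\kappa\mu^{++}}$ fails.
\end{lem}
\begin{proof}
Suppose $\Ff$ is a witness, and let $T(x)=\Ff\rest x$ for $x\in\pow_{\mu^{++}}(\kappa)$. Then $T\sub M|\kappa$, so $T\in W$. Call $A\sub\kappa$ a \emph{path through $T$} if $A\cap x\in T(x)$ for all $x\in\dom(T)$. This is a $\Sigma_0$ property of $A,T,\kappa$.

Every element of $\Ff$ is a path, so $W$ satisfies the $\Pi_2$ statement that no set contains all paths through $T$. By Lemma \ref{lem:reflect}(ii), there is a locally ineffable $Z\sub S_\mu$ such that for $\alpha\in Z$, the paths through $T^{(\alpha)}$ are cofinal in $W_\alpha$.

Fix $\alpha\in Z$. Choose $a\in[\theta]^{<\om}$ such that $T^{(\alpha)}$ belongs to
\[ X=\{i_\alpha(f)(a)\mid f:[\mu]^{|a|}\to M|\mu^{++}\}. \]
By \L o\'s's theorem and Lemma \ref{lem:cof}, $X$ is a cofinal elementary substructure of $W_\alpha$, and $\OR^{W_\alpha}$ has cofinality $\mu^{++}$. So $X$ contains $\mu^{++}$ paths through $T^{(\alpha)}$. By elementarity, any two of them differ on $x_\alpha=X\cap\alpha$. But the elements of $x_\alpha$ are represented by functions into $\mu^+$, so $\card(x_\alpha)=\mu^+$ and $\card(T(x_\alpha))\leq\mu^+$. Hence there is a path $y_\alpha\in W_\alpha$ through $T^{(\alpha)}$ with $y_\alpha\cap x_\alpha\notin T(x_\alpha)$.

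By Lemma \ref{lem:reflect}(i), there is $(J,\alpha)$ suitable for $T$ with $\alpha\in Z$ and $y_\alpha\in J_\alpha$. Then $\pi_\alpha(y_\alpha)$ is a path through $T$. But $\pi_\alpha(y_\alpha)\cap x_\alpha=y_\alpha\cap x_\alpha\notin T(x_\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:ineffable}]
Let $\kappa=\theta^+$. If $\theta$ is $\kappa$-ineffable then $\diamondsuit^+_{\kappa\theta}$ fails by Lemma \ref{lem:zfc}. So some $S_\mu$ is locally ineffable, by Corollary \ref{cor:positive}.

Conversely, suppose that $S_\mu$ is locally ineffable. We will place a least counterexample in the range of $i_\alpha$, as in Jensen's derivation of subcompactness from a stationary set of superstrong indices (see \cite{square}).

The set $S_\mu$ is unbounded in $\kappa$, and $\theta$ is inaccessible in $M||\alpha$ for each $\alpha\in S_\mu$. So $\theta$ is inaccessible. Let $P=\pow_\theta(\kappa)$. Then $P\sub M|\kappa$, so $P$ and all lists on $P$ belong to $W$. For $f:\kappa^{<\om}\to P$, call $x\in P$ \emph{$f$-closed} if $f(s)\sub x$ for all $s\in x^{<\om}$. The sets of $f$-closed points generate the club filter on $P$. So $A$ is an ineffable branch of $d$ iff for every such $f$, some $f$-closed $x$ has $d_x=A\cap x$. We use this as the definition in all the models below. It is $\Pi_1$ in $A,d,P,\kappa$.

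Suppose that $\theta$ is not $\kappa$-ineffable, and let $d$ be the $<_W$-least list without an ineffable branch. Let $L$ be the set of $<_W$-predecessors of $d$, and let $e\in W$ assign an ineffable branch to each list in $L$. The following is a true $\Pi_2$ statement over $W$ about $q=(\kappa,\theta,P,d,L,e)$:
\begin{quote}
$P=\pow_\theta(\kappa)$, $d$ is a list on $P$ with no ineffable branch, $L$ is the set of predecessors of $d$ in the order of construction, and $e(d')$ is an ineffable branch of $d'$ for each list $d'\in L$.
\end{quote}
By Lemma \ref{lem:reflect}(ii), there is a locally ineffable $Z\sub S_\mu$ such that for all $\alpha\in Z$,
\[ W_\alpha\sats\text{``$d^{(\alpha)}$ is the least list on $\pow_\theta(\alpha)$ with no ineffable branch''.} \]
Since $\theta$ and $\alpha$ are the two largest cardinals of $W_\alpha$, the list $d^{(\alpha)}$ is definable over $W_\alpha$ without parameters. By Lemma \ref{lem:cof}, $d^{(\alpha)}\in\rg(i_\alpha)$.

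For $\alpha\in Z$, let $x_\alpha=i_\alpha``\mu^+$. This is a subset of $\alpha$ and an element of $P$. Let
\[ y_\alpha=i_\alpha\bigl(\{\xi<\mu^+\mid i_\alpha(\xi)\in d_{x_\alpha}\}\bigr). \]
Then $y_\alpha\in\pow(\alpha)\cap W_\alpha$ and $y_\alpha\cap x_\alpha=d_{x_\alpha}$. By Lemma \ref{lem:reflect}(i), fix $(J,\alpha)$ suitable for $q$ with $\alpha\in Z$ and $y_\alpha\in J_\alpha$.

Let $f:\alpha^{<\om}\to P^{(\alpha)}$ be the least witness in $W_\alpha$ that $y_\alpha$ is not an ineffable branch of $d^{(\alpha)}$. It is definable over $W_\alpha$ from $y_\alpha$, so $f=i_\alpha(\bar f)$ for some $\bar f:(\mu^+)^{<\om}\to\pow_\mu(\mu^+)$. For $s\in(\mu^+)^{<\om}$ we have
\[ f(i_\alpha(s))=i_\alpha(\bar f(s))=i_\alpha``\bar f(s)\sub x_\alpha. \]

On the other hand, $J_\alpha$ also contains a witness, since $J\preccurlyeq_1W$. Being a witness is a $\Sigma_0$ property and $J_\alpha\pins W_\alpha$, so $f\in J_\alpha$. Thus $\pi_\alpha(f)$ witnesses that $\pi_\alpha(y_\alpha)$ is not an ineffable branch of $d$. The values of $f$ are bounded subsets of $\alpha=\crit(\pi_\alpha)$, so $f\sub\pi_\alpha(f)$. Hence $x_\alpha$ is $\pi_\alpha(f)$-closed. Therefore
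\[ d_{x_\alpha}\neq\pi_\alpha(y_\alpha)\cap x_\alpha=y_\alpha\cap x_\alpha=d_{x_\alpha}, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Theorem \ref{tm:ineffable} and the definition of $\mu_\theta$, case \ref{case:c} holds iff $\kappa$ is a successor cardinal and some $S_\mu$ with $\mu^+<\gamma$ is locally ineffable.

So if \ref{case:a}, \ref{case:b} and \ref{case:c} all fail, then $\diamondsuit^+_{\kappa\gamma}$ holds by Corollary \ref{cor:positive}, and $\KH_{\kappa\gamma}$ follows by Lemma \ref{lem:zfc}(i).

In cases \ref{case:a} and \ref{case:b}, $\KH_{\kappa\gamma}$ fails by Lemma \ref{lem:zfc}(ii) and (iii). In case \ref{case:c} we have $\gamma\geq\mu_\theta^{++}$, so a witness to $\KH_{\kappa\gamma}$ would also witness $\KH_{\kappa\mu_\theta^{++}}$, contrary to Lemma \ref{lem:noKH}. In all three cases $\diamondsuit^+_{\kappa\gamma}$ fails too, by Lemma \ref{lem:zfc}(i).
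\end{proof}

\section{$\diamondsuit^*_{\kappa\gamma}$}

\begin{proof}[Proof of Theorem \ref{tm:star}]
Let $B\sub\kappa$ be unbounded and $x_0\in\pow_\gamma(\kappa)$ be non-empty. The sets $x\in\pow_\gamma(\kappa)$ which include $x_0$ and are closed under $\xi\mapsto\min(B\setminus(\xi+1))$ form a club, and $B$ is cofinal in each of them. So $\diamondsuit^+_{\kappa\gamma}$ implies $\diamondsuit^*_{\kappa\gamma}$.

By Theorem \ref{tm:main}, this leaves case \ref{case:b}, and case \ref{case:c} with $\gamma=\kappa$. Take $F$ from Lemma \ref{lem:construct} with $Z=\emptyset$. Given $A\sub\kappa$, take $B$ as there, and consider the club just described. In case \ref{case:b}, let $x_0$ be cofinal in $\kappa$. Then each $x$ in the club has $\card(x)<\kappa=\sup(x)$. In case \ref{case:c}, let $x_0=\theta$. Then each $x$ in the club has $\card(x)=\theta<\sup(x)$, and $\theta$ is a limit cardinal. In both cases no $x$ in the club is critical, so $A\cap x\in F(x)$ throughout the club.

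Finally, $\om_1$ is not ineffable and $\om_1<\mu_\theta^+$ whenever $\mu_\theta$ is defined, so neither \ref{case:a} nor \ref{case:c} can hold with $\gamma=\om_1$. Neither can hold with $\kappa$ singular. This gives the last sentence of the theorem.
\end{proof}

\end{document}
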